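\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Nat}{\mathbb{N}_0}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}

\title{Shortest expected delay routing and\\ the scope of the compensation approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider parallel queues under shortest expected delay routing, which includes joining the shortest queue, and ask when the equilibrium distribution is a series of product forms. The server speeds are rational. For two servers with Poisson arrivals and arbitrary phase-type service times, we prove that the \textit{compensation approach} converges to the equilibrium distribution. For three or more exponential servers, we prove that no series of this kind exists at any load: the generating function is not even meromorphic. The positive result rests on a theorem for Markov-modulated random walks in an orthant of any dimension. If no step increases the sum of two large coordinates, then under mild conditions the equilibrium distribution has a product-form expansion to all exponential orders. No projection property is required on the boundary.
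\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the exact equilibrium distribution of $N$ parallel queues under shortest expected delay (SED) routing. A customer who finds $q_i$ customers at server $i$ joins a queue that minimizes $(q_i+1)/s_i$, where $s_i$ is the speed of that server. For equal speeds this is join the shortest queue (JSQ) routing.

The problem for two identical exponential servers was posed by Haight \cite{Haight}. Kingman \cite{Kingman} and Flatto and McKean \cite{FM} proved that its generating function is meromorphic, and Cohen \cite{Cohen} treated unequal service rates. Adan, Wessels and Zijm \cite{AWZ90,AWZ91} obtained the probabilities as series of product forms by means of the \textit{compensation approach}. The approach was later carried over to Erlang services \cite{AW96}, to Erlang arrivals \cite{AKL}, and by Selen, Adan, Kapodistria and van Leeuwaarden \cite{Selen} to SED routing with two non-identical exponential servers. Each of these models required its own analysis. For general phase-type services, or for more than two servers, the exact results that we know of concern tail asymptotics \cite{KSM,Sakuma}.

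The conclusion of \cite{Selen} raises two questions. Under which general conditions does the approach apply to a walk in the quadrant with a finite third coordinate? And does it extend to processes with more than two unbounded coordinates? The main test case for the second question is the shortest queue with three or more servers. We give the following answers.
\begin{enumerate}[label=(\roman*)]
\item In every dimension, and with any finite modulation, the absence of steps that increase the sum of two large coordinates leads to a complete product-form expansion (Theorem~\ref{thm:expansion}).
\item In two dimensions the compensation series converges to the equilibrium distribution under one further condition, which cannot simply be dropped (Theorem~\ref{thm:series}). The two-server SED system satisfies this condition for all phase-type service times (Theorem~\ref{thm:two}).
\item For $N\ge 3$ exponential servers, Kingman's meromorphy theorem fails for all rational speeds and all loads (Theorem~\ref{thm:three}).
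\end{enumerate}
For exponential servers with rational speeds, a product-form series therefore exists if and only if there are at most two servers.

Section~\ref{sec:model} introduces the models. Section~\ref{sec:evolution} reviews the compensation approach and states the theorems. Section~\ref{sec:applying} proves the positive results and Section~\ref{sec:three} the negative one. Section~\ref{sec:conclusion} concludes.

\section{Equilibrium equations}\label{sec:model}

\subsection{Modulated random walks}

We work in discrete time, and uniformize continuous-time processes. Let $X$ be a Markov chain on $\Nat^d\times S$ with transition matrix $P$, where $d\ge2$ and the set $S$ of phases is finite. A transition from $(m,k)$ to $(m+t,k')$ has \emph{step} $t$. We call $X$ \emph{admissible} if the following conditions hold for some integer $b\ge1$.
\begin{enumerate}
\item[(H)] Homogeneity: all steps have $|t_i|\le b$, and their probabilities depend on $m$ only through $(m_1\wedge b,\dots,m_d\wedge b)$.
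\item[(F)] Forbidden steps: if $i\ne j$ and $m_i,m_j\ge b$, then $t_i+t_j\le0$.
\item[(D)] Draining: if $m_i\ge b$, then the chain can reach, in at most $b$ steps, a state with $m_i'<m_i$ and $m_j'\le m_j\vee b$ for all $j$.
\end{enumerate}
Each condition remains true when $b$ is increased. We call $X$ a \emph{nearest-neighbor} walk if (H) and (F) already hold with $b=1$. For $d=2$, condition (F) then excludes interior steps to the North, North-East and East.

Write $|m|=\sum_i m_i$, and let $\ell^1_R$ be the space of arrays with $\sum|f(m,k)|R^{|m|}<\infty$. Arrays are row vectors, so operators act from the right. With $K=\Id-P$, the equilibrium equations read
\begin{equation}\label{eq:balance}
\pi K=0 .
\end{equation}
Throughout, $\pi$ is an equilibrium distribution with an exponential moment, that is, $\pi\in\ell^1_{R_0}$ for some $R_0>1$. Its generating function is $\Pi(x)=\sum_m\pi(m)x^m$, with values in $\Cx^S$. A \emph{product form} is an array
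\[
u\prod_{j} m_j^{r_j}\alpha_j^{m_j},\qquad u\in\Cx^S,\quad r_j\in\Nat,\quad 0<|\alpha_j|<1 .
\]
The powers $m_j^{r_j}$ allow for coinciding roots. A finite sum of product forms in one variable is an \emph{exponential polynomial}.

For a non-empty set $I\subseteq\{1,\dots,d\}$, let $X^I$ be the chain on $\Int^I\times\Nat^{I^c}\times S$ that moves as $X$ does when all coordinates in $I$ are at least $b$. For $x=(x_i)_{i\in I}$, let $P_I(x)$ be the matrix on $\Nat^{I^c}\times S$ in which each transition of $X^I$ is weighted by $\prod_{i\in I}x_i^{t_i}$. Put $K_I(x)=\Id-P_I(x)$.

The \emph{core} is the finite set of states in $\Nat^{I^c}\times S$ with $m_j<3b$ for all $j\notin I$. Let $M_I(x)$ be the matrix of first returns to the core, with the same weights, and define
\begin{equation}\label{eq:Delta}
\Delta_I(x)=\det\bigl(\Id-M_I(x)\bigr).
\end{equation}
When $I$ contains all coordinates, $\Delta_I=\det K_I$, and $\Delta_I=0$ is the usual kernel equation. We abbreviate $K_{\{1\}}$ to $K_1$, $K_{\{1,2\}}$ to $K_{12}$, and so on. The letter $C$ denotes a constant that may change from line to line.

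\subsection{The SED system}\label{subsec:SED}

Let $\bs=(s_1,\dots,s_N)$ consist of positive integers with greatest common divisor one, and put $s=|\bs|$. An arrival joins a queue that minimizes $(q_i+1)/s_i$. Ties are broken with probabilities that depend only on the set of tied queues. This is SED routing if $\bs$ is proportional to the service rates, and JSQ routing if all $s_i=1$.

The \emph{level} of $q$ is $\max_i\lfloor q_i/s_i\rfloor$. The largest state of level $\ell$ is
\[
z_\ell=(\ell+1)\bs-(1,\dots,1).
\]
If $q\le z_\ell$ and $q\neq z_\ell$, then $\min_i(q_i+1)/s_i<\ell+1$, so after an arrival we still have $q\le z_\ell$. Hence the level can increase only by an arrival in a state $z_\ell$, and successive arrivals lead from any state of level $\ell$ to $z_\ell$.

For $N=2$ we allow an irreducible Markovian arrival process $(D_0,D_1)$ of rate $\lambda>0$. The service times are phase-type, with irreducible representations and means $1/\mu_1$ and $1/\mu_2$. An idle server holds the initial phase of its next service. As in \cite{Selen}, put $a_i=\lfloor q_i/s_i\rfloor$ and $m=\min(a_1,a_2)$. Put $n=|a_1-a_2|$, so that the level is $m+n$. The finite coordinate records the residues of $q_i$ modulo $s_i$, the arrival and service phases, and the index of the larger $a_i$. When $n=0$ this index is set to 1; states with $n=0$ and index 2 get the same transitions and are never entered.

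For $n\ge1$ an arrival joins the queue with the smaller $a_i$, so the non-zero steps are $(1,-1)$, $(-1,1)$ and $(0,-1)$. For $n=0$ they are $(0,1)$ and $(-1,1)$. Service completions give (D). The system is thus an admissible nearest-neighbor walk. Appendix~\ref{app} shows that it has a unique equilibrium distribution, with an exponential moment, when $\lambda<\mu_1+\mu_2$.

\section{Evolution of the compensation approach and our contribution}\label{sec:evolution}

The compensation approach starts from a solution of the interior equations. It then adds product forms, each of which removes the error on one boundary and leaves a smaller error on the other. Adan, Wessels and Zijm \cite{AWZ93} developed the general theory for nearest-neighbor walks with $d=2$ and $|S|=1$. Chen, Boucherie and Goseling \cite{CBG} studied the necessity of the forbidden steps in that setting. The papers \cite{AKL,Selen} treat particular models with $|S|>1$, for which the roots and eigenvectors of the kernel can be analyzed by hand.

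The closest work in higher dimensions is that of van Houtum, Adan, Wessels and Zijm \cite{H92,H94}, to whom condition (F) is due. They obtained convergent series for unmodulated nearest-neighbor walks with the \textit{projection property}, which says that the boundary steps are the projections of the interior steps. They also observed that the procedure does not apply to JSQ with three queues. That observation concerns the procedure, and leaves open whether the distribution has such a series.

\medskip\noindent
\textbf{Our contribution.} Let $\Xi_1,\dots,\Xi_d\subset\Cx$ be the smallest sets with the following property. If $i\in I$, $\xi_j\in\Xi_j$ for all $j\in I\setminus\{i\}$, and
\begin{equation}\label{eq:tree}
\Delta_I(\xi)=0,\qquad |\xi_i|>1,\qquad |\xi_i|>|\xi_j|\quad(j\in I\setminus\{i\}),
\end{equation}
then $\xi_i\in\Xi_i$. This is the general form of the parameter trees in \cite{AWZ91,AKL,Selen}. The zeros of $\Delta_1,\dots,\Delta_d$ give the initial parameters, and the larger sets $I$ generate their descendants.

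\begin{theorem}[Any dimension]\label{thm:expansion}
Let $X$ be admissible and let $\pi$ have an exponential moment. For every $R>1$ there are non-zero polynomials $g_1,\dots,g_d$, with all zeros of $g_i$ in $\Xi_i$, such that the Taylor coefficients of
\[
g_1(x_1)\cdots g_d(x_d)\,\Pi(x)
\]
belong to $\ell^1_R$. In particular, $\Pi$ is meromorphic on $\Cx^d$. Moreover, there is a finite sum $p$ of product forms, with $1/\alpha_i\in\Xi_i$, such that $\pi(m)=p(m)+O(R^{-\min_i m_i})$.
\end{theorem}

An example is a slotted switch with $d$ outputs, each serving one packet per slot, and at most two arrivals per slot. The arrivals may be Markov-modulated, provided that a slot without arrivals is always possible. Packets may be rerouted according to which queues are below a threshold. Such rerouting in general destroys the projection property.

Next let $d=2$, write the states as $(m,n,k)$, and call $m+n$ the level. For $i=1,2$ define $\tilde K_i(x)$ in the same way as $K_i(x)$, but with the weight $x^{t_1+t_2}$. We shall see that $\tilde K_i(x)$ is invertible on $\ell^1$ for large $|x|$. We call the walk \emph{regular} if both inverses remain bounded as $x\to\infty$. Lemma~\ref{lem:criterion} gives a test for this in terms of a finite matrix.

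\begin{theorem}[Two dimensions]\label{thm:series}
Let $X$ be a regular admissible nearest-neighbor walk on $\Nat^2\times S$, and let $\pi$ have an exponential moment. There are an integer $\ell_0$, a number $\theta\in(0,1)$ and an initial solution $p_0$ such that the compensation steps of Section~\ref{subsec:compensation} produce arrays $p_1,p_2,\dots$ with
\begin{equation}\label{eq:series}
\pi(m,n)=\sum_{l=0}^\infty p_l(m,n),\qquad |p_l(m,n)|\le C\,2^{-l}\theta^{\,l(m+n-\ell_0)},\qquad m+n\ge\ell_0 .
\end{equation}
On this region each $p_l$ is a finite sum of product forms and boundary terms. A boundary term is a product form in which one of the two factors is replaced by the indicator of an integer not exceeding $\ell_0$.
\end{theorem}

For the next theorem, consider the two-server system in which both servers work all the time, so that queue lengths may become negative. Let $\Gamma$ be the matrix, indexed by the arrival and service phases, of first-passage probabilities for an increase of $q_1+q_2$ by one. It does not depend on the routing.

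\begin{theorem}[Two servers]\label{thm:two}
Consider the two-server system of Section~\ref{subsec:SED} with $\lambda<\mu_1+\mu_2$. Theorem~\ref{thm:expansion} applies. If $D_1$ is invertible, in particular for Poisson arrivals, then the walk is regular and Theorem~\ref{thm:series} applies. All parameters descend, through the kernel equation $\det K_{12}(1/\alpha,1/\beta)=0$, from values of $\alpha$ that are eigenvalues of $\Gamma^{s_1+s_2}$.
\end{theorem}

For Poisson arrivals and exponential services, $\Gamma$ is the load $\rho$, and we recover the initial parameter of \cite{Selen}. The dominant decay rate for JSQ with phase-type services was studied in \cite{Sakuma}.

\begin{theorem}[Three or more servers]\label{thm:three}
Consider $N\ge3$ exponential servers with rates $s_1\le\dots\le s_N$, SED routing, and Poisson arrivals of rate $\rho s$ with $0<\rho<1$. Put $\bv=(0,s_2,\dots,s_N)$. For every $q^0\in\Nat^N$, the function
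\begin{equation}\label{eq:Phi}
\Phi(x,y)=\sum_{m,n\ge0}\pi(q^0+m\bs+n\bv)\,x^my^n
\end{equation}
has no meromorphic continuation to $\Cx^2$. In particular, there is no representation
\begin{equation}\label{eq:noseries}
\pi(q^0+m\bs+n\bv)=\sum_k c_k\,m^{r_k}n^{r_k'}\alpha_k^m\beta_k^n,\qquad m,n\ge0,
\end{equation}
with $\sum_k|c_k|<\infty$, bounded exponents $r_k,r_k'$, and sets $\{\alpha_k\}$, $\{\beta_k\}$ in the unit disc that have no accumulation point in $\Cx$ other than $0$.
\end{theorem}

The natural coordinates for $N$ servers are the minimum of the numbers $\lfloor q_i/s_i\rfloor$ and their successive gaps. When queue 1 attains the minimum in $q^0$, the sum \eqref{eq:Phi} runs over the minimum and the first gap. Since $q^0$ is arbitrary, it does not help to discard states near the boundary. Some restriction on the parameters in \eqref{eq:noseries} is needed, because every summable sequence is an absolutely convergent sum of geometric sequences with suitably dense parameters \cite{BSZ}.

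\section{Applying the compensation approach}\label{sec:applying}

\subsection{Outline}

We work with the operators $K_I(x)$ and never compute individual roots. Section~\ref{subsec:prelim} shows that $K_I(x)$ has a meromorphic inverse on suitable annuli. Section~\ref{subsec:expansion} uses this to enlarge the domain of $\Pi$ step by step. Such iterations are familiar from the study of tail decay rates \cite{Miyazawa}; here the iteration is continued past the poles. Sections~\ref{subsec:initial}--\ref{subsec:convergence} construct the series for $d=2$ and prove that it converges. Section~\ref{subsec:two} treats the SED system.

\subsection{Preliminary results}\label{subsec:prelim}

Let $\varepsilon$ be the smallest positive transition probability. Fix $\theta\in(0,1)$ with
\begin{equation}\label{eq:theta}
\theta^{-b^2}\bigl(1-\varepsilon^b(1-1/R_0)\bigr)<1 .
\end{equation}

\begin{lemma}\label{lem:key}
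Let $R\ge R_0$ and $i\in I$. Fix $x_j$ with $1<|x_j|<R$ for $j\in I\setminus\{i\}$, and let $r$ be the maximum of $1$ and these moduli.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The series defining $M_I(x)$ converges absolutely for $|x_i|\ge r$ and for $\theta R\le|x_i|\le R/\theta$. The function $x_i\mapsto\Delta_I(x)$ is not identically zero.
\item For $\theta R\le|x_i|\le R/\theta$, the operator $K_I(x)$ is invertible on $\ell^1_R$ if and only if $\Delta_I(x)\ne0$. Its inverse is meromorphic in $x_i$ inside this annulus.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first only that $R>1$, $|x_i|=R$ and $1\le|x_j|\le R$ for all $j\in I$. Consider the weight
\[
W(m)=\prod_{j\in I}|x_j|^{m_j}\prod_{j\notin I}R^{\,m_j\vee2b}.
\]
The second product defines an equivalent norm on $\ell^1_R$, which we use in this proof. Call a coordinate $j$ \emph{leading} if $j\in I$ and $|x_j|=R$, or if $j\notin I$ and $m_j\ge3b$.

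If there are two leading coordinates, then no step of $X^I$ increases $W$. Indeed, coordinates $j\notin I$ with $m_j<b$ do not change $W$. By (F), at most one of the other coordinates increases. If coordinate $l$ does, its factor grows by at most $R^{t_l}$. There is a leading coordinate $j\ne l$, and its factor is multiplied by $R^{t_j}\le R^{-t_l}$. The remaining factors do not grow.

Split $P_I(x)$ into blocks, with index $c$ for the core and $o$ for its complement. Outside the core there are two leading coordinates. By (D), there is always a path of at most $b$ steps that divides $W$ by at least $R$. If this path enters the core, it does not contribute to $P_{oo}^b$. In either case
\begin{equation}\label{eq:gap}
\|P_{oo}^b\|\le1-\varepsilon^b(1-1/R).
\end{equation}
Now let $R\ge R_0$. Changing $|x_i|$ by a factor in $[\theta,1/\theta]$ multiplies this bound by at most $\theta^{-b^2}$. By \eqref{eq:theta}, the series $G=\sum_{j\ge0}P_{oo}^j$ converges on the annulus, with a bound that does not depend on $R$. We have $M_I=P_{cc}+P_{co}GP_{oc}$, so $\Id-M_I$ is the Schur complement of $\Id-P_{oo}$ in $K_I$. Hence $K_I$ is invertible exactly when $\Delta_I\ne0$, and then
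\begin{equation}\label{eq:Schur}
K_I^{-1}=\begin{pmatrix}0&0\\0&G\end{pmatrix}
+\begin{pmatrix}\Id\\ GP_{oc}\end{pmatrix}(\Id-M_I)^{-1}\begin{pmatrix}\Id&P_{co}G\end{pmatrix}.
\end{equation}
Applying \eqref{eq:gap} with $|x_i|$ in place of $R$ shows that $M_I$ also converges absolutely for $|x_i|\ge r$. The exceptional case $|x_i|=r=1$ is clear because $M_i(1)$ is substochastic. It remains to find one point with $|x_i|=r$ at which $\Delta_I\ne0$.

If $|I|\ge2$, use the weight $W$ with $r$ in place of $R$. Then two coordinates are leading in every state, so $\|P_I(x)^b\|<1$ on $\ell^1_r$. Thus $K_I(x)$ is invertible and $\Delta_I(x)\ne0$.

If $I=\{i\}$, take $|x|=1$ with $x$ not a root of unity. Suppose that $M_i(x)h=h\ne0$, and let $z$ maximize $|h|$. Equality in the triangle inequality gives $x^th(z')=h(z)$ whenever $X^I$ can go from $(0,z)$ to $(t,z')$ with $z'$ in the core. By (D) there are such pairs with $t\to-\infty$. Some $z'$ therefore occurs with two values of $t$, which makes $x$ a root of unity. Hence $\Delta_i(x)\neq0$.
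\end{proof}

\subsection{Product-form expansions in any dimension}\label{subsec:expansion}

Let $g$ be a polynomial with all zeros in $1<|x|<R$. Let $V_g$ be the span of the sequences $n^r\xi^{-n}$, where $\xi$ is a zero of $g$ and $r$ is less than its multiplicity. Division with remainder shows that
\begin{equation}\label{eq:E}
\mathcal E_g:=\Bigl\{f:\ g(x)\sum_nf(n)x^n\text{ has coefficients in }\ell^1_R\Bigr\}=\ell^1_R\oplus V_g .
\end{equation}
Likewise, $\prod_jg_j(x_j)\sum_m f(m)x^m$ has coefficients in $\ell^1_R$ if and only if $f\in\bigotimes_j\mathcal E_{g_j}$. Here a tensor product of copies of $\ell^1_R$ is the space $\ell^1_R$ in several variables.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Call $R$ \emph{good} if the first assertion holds with all zeros of the $g_j$ in $|x|<R$. The value $R_0$ is good, with $g_j=1$. We show that a good $R\ge R_0$ can be increased by a fixed factor.

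Put $\mathcal B=\mathcal E_{g_2}\otimes\dots\otimes\mathcal E_{g_d}\otimes\Cx^S$ and $\pi^+(x)=\sum_{m_1\ge b}\pi(m_1,\cdot)x^{m_1}$. Each $\pi(m_1,\cdot)$ lies in $\mathcal B$, and $g_1\pi^+$ is a holomorphic $\mathcal B$-valued function on $|x|<R$. Equation \eqref{eq:balance} gives
\begin{equation}\label{eq:functional}
\pi^+(x)K_1(x)=\phi(x),
\end{equation}
where $\phi$ collects the terms with $m_1<b$. It is a polynomial with coefficients in $\mathcal B$.

We now invert $K_1(x)$ on $\mathcal B$. By (H), it is a finite sum of terms, each of which is a power of $x$ times a matrix on $\Cx^S$ times one operator for each coordinate $j\ge2$. These operators are of two kinds:
\[
f\mapsto f(\cdot-t)\,1\{\cdot-t\ge b\},\qquad\text{and}\qquad f\mapsto f(a)\,1\{\cdot=a+t\}\quad(a<b).
\]
Adding the zeros of $g_j$ one at a time gives a chain of subspaces from $\ell^1_R$ to $\mathcal E_{g_j}$, invariant under both kinds. On the one-dimensional quotient that belongs to a zero $\xi_j$, the first kind acts as multiplication by $\xi_j^{t}$ and the second kind acts as zero.

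Taking tensor products, we see that $K_1(x)$ is block triangular on $\mathcal B$, with finitely many blocks. A diagonal block is specified by a set $I\ni1$ and by zeros $\xi_j$ of $g_j$ for $j\in I\setminus\{1\}$. That block is exactly $K_I(x,\xi)$, acting on $\ell^1_R(\Nat^{I^c}\times S)$.

By Lemma~\ref{lem:key}, every diagonal block has a meromorphic inverse on $\theta R<|x|<R/\theta$. Hence so does $K_1(x)$. The formula $\pi^+=\phi K_1^{-1}$ now continues $g_1\pi^+$ meromorphically to $|x|<R/\theta$. The new poles have modulus at least $R$ and are zeros of the functions $\Delta_I(\cdot,\xi)$, so they lie in $\Xi_1$. After finitely many factors have been added to $g_1$, the function $g_1\pi^+$ is holomorphic on a neighborhood of $|x|\le R\theta^{-1/2}$.

Do the same for every coordinate, each time starting from the original polynomials. With the enlarged polynomials, the coefficients of $\prod_jg_j(x_j)\Pi(x)$ are summable against $R^{|m|}\theta^{-m_i/2}$ for each $i$. Since $\max_i m_i\ge|m|/d$, they lie in $\ell^1_{R'}$ for $R'\le R\theta^{-1/(2d)}$. Choose such an $R'\ge R\theta^{-1/(4d)}$ that is not the modulus of a zero, and divide out the factors whose zeros lie beyond $R'$. Then $R'$ is good.

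So there are arbitrarily large good values of $R$. For such a value, decompose $\pi$ according to \eqref{eq:E}. The component in $V_{g_1}\otimes\dots\otimes V_{g_d}\otimes\Cx^S$ is a finite sum of product forms. Every other component has a factor in $\ell^1_R$ and is $O(R^{-\min_im_i})$.
\end{proof}

\subsection{Initial solution}\label{subsec:initial}

For the rest of Section~\ref{sec:applying}, $X$ is an admissible nearest-neighbor walk with $d=2$.

The uniform bound on $G$ in the proof of Lemma~\ref{lem:key} shows that $\Delta_i(x)$ grows at most polynomially. It is therefore meromorphic at infinity, and has no zeros for large $|x|$. Conjugation by $\operatorname{diag}(x^n)$ turns $K_i(x)$ on $\ell^1_{\tau|x|}$ into $\tilde K_i(x)$ on $\ell^1_\tau$. Hence there is $R_1>\max(R_0,1/\theta)$ such that, for $|x|\ge R_1/2$, both operators $\tilde K_i(x)$ are invertible on $\ell^1_\tau$ for $\tau\in\{\theta,1,1/\theta\}$.

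The same proof shows that $\det K_{12}(x,y)\ne0$ for $|x|=|y|>1$. We take $R_1$ so large that the leading coefficient of the Laurent polynomial $\det K_{12}(x,\cdot)$ has no zeros with $|x|\ge R_1$, and likewise with $x$ and $y$ interchanged. Finally, we take $R_1$ to be good.

\begin{lemma}[Initial solution]\label{lem:initial}
There is an array $p_0$ with $\pi-p_0\in\ell^1_{R_1}$ such that, for all large $\ell_0$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The array $p_0$ is a finite sum of product forms and boundary terms.
\item The error $p_0K$ vanishes for $m,n\ge2$. On each of the lines $m=0,1$ and $n=0,1$, it agrees at levels $\ge\ell_0$ with an exponential polynomial whose parameters have modulus less than $1/R_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Decompose $\pi$ into four components according to \eqref{eq:E}, with $R=R_1$. Let $p_0$ be the sum of the three components that have a factor $V_{g_1}$ or $V_{g_2}$. For $m,n\ge2$ the equilibrium equations have constant coefficients. Shifts preserve the decomposition, so each component satisfies these equations separately.

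Write the component in $V_{g_1}\otimes\ell^1_{R_1}$ as $\sum_j\varphi_j(m)c_j(n)$, using a basis of $V_{g_1}$ in which the shift is triangular. The generating functions of the $c_j$ satisfy a triangular linear system. Its diagonal blocks are $K_{12}(\xi,y)$, with $\xi$ a zero of $g_1$, and its right-hand sides are Laurent polynomials in $y$. Since $\det K_{12}(\xi,\cdot)\not\equiv0$, these generating functions are rational. The component in $\ell^1_{R_1}\otimes V_{g_2}$ is treated in the same way. This proves (i), and shows that the error is eventually an exponential polynomial on each line. The bound on its parameters follows from $p_0K=(p_0-\pi)K\in\ell^1_{R_1}$.
\end{proof}

\subsection{Compensation on the boundaries}\label{subsec:compensation}

Assume now that $X$ is regular. We describe the horizontal compensation step; the vertical step is its mirror image. Regularity means that the Laurent series of the inverse has no positive powers:
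\[
\tilde K_1(x)^{-1}=\sum_{h\le0}x^hG^{(h)},\qquad|x|\ge R_1 .
\]
The series converges absolutely in operator norm on $\ell^1_\tau$ for $\tau\in\{\theta,1,1/\theta\}$. Suppressing the phases, define a matrix on the half-plane $\Int\times\Nat$ by
\[
\mathcal G\bigl((m,n),(m',n')\bigr)=G^{(m'+n'-m-n)}(n,n'),
\]
with $G^{(h)}=0$ for $h>0$. Let $\mathcal K$ be $\Id$ minus the transition matrix of $X^{\{1\}}$. It is a convolution in the level, with symbol $\tilde K_1$. So $\mathcal G$ is its two-sided inverse on the arrays that are summable against $R^{m+n}\tau^n$, for any $R\ge R_1$.

Take $\ell_0\ge2|S|+5$ and define the seminorms
\[
\|f\|_{R,\tau}=\sum_{m+n\ge\ell_0}|f(m,n)|\,R^{m+n-\ell_0}\tau^n,\qquad\|f\|_R=\|f\|_{R,1}.
\]
The matrix $\mathcal G$ never raises the level. Therefore
\begin{equation}\label{eq:causal}
\|f\mathcal G\|_{R,\tau}\le C\|f\|_{R,\tau},\qquad R\ge R_1,\quad\tau\in\{\theta,1,1/\theta\}.
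\end{equation}
Here and in the next two lemmas, $C$ depends on neither $R$ nor $\ell_0$.

\begin{lemma}[Horizontal compensation]\label{lem:comp}
Let $R\ge R_1$, and let $e\in\ell^1_R$ be supported on $\{n\le1,\ m+n\ge\ell_0\}$. Put $p=-(e\mathcal G)1\{m\ge1\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $pK=-e+e'$, where $e'$ is supported on $\{m\le1\}$, and
\[
\|p\|_R\le C\|e\|_R,\qquad\|e'\|_{R/\theta}\le C\theta^{\ell_0}\|e\|_R .
\]
\item If $e(m,n)=m^r\alpha^mu(n)$ at levels $\ge\ell_0$, with $|\alpha|<1/R$, then at these levels
\begin{equation}\label{eq:step}
p(m,\cdot)=-\Bigl(\alpha\frac{\partial}{\partial\alpha}\Bigr)^r\Bigl[\alpha^m\,uK_1(1/\alpha)^{-1}\Bigr],\qquad m\ge1 .
\end{equation}
For $n>2|S|$ this is a finite sum of product forms with parameters $(\alpha,\beta)$ that satisfy $\det K_{12}(1/\alpha,1/\beta)=0$. At levels $\ge\ell_0$, the error $e'$ is an exponential polynomial in $n$.
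\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $p$ is supported on $m\ge1$, we have $pK=p\mathcal K$. This equals $-e$ for $m\ge2$. The values of $p\mathcal K$ at $m\le1$ involve only the values of $p$ at $m\in\{1,2\}$. Among those states, only $(1,0)$ and $(2,0)$ can raise the level, and they cannot reach level $\ell_0$. So for every $R'\ge1$,
\begin{equation}\label{eq:edge}
\bigl\|(p\mathcal K)1\{m\le1\}\bigr\|_{R'}\le2\,\bigl\|p\,1\{m\le2\}\bigr\|_{R'} .
\end{equation}
This inequality holds for any array $p$ supported on $m\ge1$. For $m\le2$ we have
\[
(R/\theta)^{m+n-\ell_0}\le\theta^{\ell_0-2}R^{m+n-\ell_0}\theta^{-n}.
\]
Hence $\|e'\|_{R/\theta}\le2\theta^{\ell_0-2}\|e\mathcal G\|_{R,1/\theta}$. Both bounds now follow from \eqref{eq:causal}, since $\|e\|_{R,1/\theta}\le\|e\|_R/\theta$.

(ii) Extending the formula for $e$ to all $m\in\Int$ does not change $e\mathcal G$ at levels $\ge\ell_0$. Summing the Laurent series at $x=1/\alpha$ gives \eqref{eq:step}.

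Let $c=uK_1(x)^{-1}$ and $\hat c(y)=\sum_nc(n)y^n$. Then $\hat c(y)K_{12}(x,y)$ is a Laurent polynomial in $y$ of degree at most one, with coefficients that are holomorphic in $x$. By Cramer's rule, $\hat c$ is rational in $y$, its poles are zeros of $\det K_{12}(x,\cdot)$, and it is $O(y^{2|S|})$ at infinity. By the choice of $R_1$, the same holds for its derivatives in $x$. So $c(n)$ and its derivatives are exponential polynomials for $n>2|S|$. At levels $\ge\ell_0$, the error $e'$ involves only such values of $n$.
\end{proof}

The compensation procedure is now as follows. Let $e_l$ be the restriction of $(p_0+\dots+p_l)K$ to levels $\ge\ell_0$. It consists of a part on $n\le1$ and a part on $m\le1$. Let $p_{l+1}$ be the sum of the horizontal compensation of the first part and the vertical compensation of the second. By Lemmas~\ref{lem:initial} and~\ref{lem:comp}, each step consists of finitely many applications of \eqref{eq:step} and its mirror image.

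\subsection{Convergence}\label{subsec:convergence}

The next lemma shows that an array with a small error is itself small at high levels, whatever happens near the origin. It is used to identify the sum of the series.

\begin{lemma}\label{lem:apriori}
If $\ell_0$ is large enough, then $\|w\|_{R_1}\le C\|wK\|_{R_1}$ for all $w\in\ell^1_{R_1}$.
\end{lemma}

\begin{proof}
Write $R=R_1$. Put $w^1=w1\{m\ge1\}$ and
\[
a_1=\|w1\{1\le m\le2\}\|_R,\qquad a_2=\|w1\{1\le n\le2\}\|_R .
\]
We have $w^1=(w^1\mathcal K)\mathcal G$, and $w^1\mathcal K=wK$ for $m\ge2$. States with $m\le1$ and level at least $\ell_0$ have $n\ge\ell_0-1$. By \eqref{eq:causal} and \eqref{eq:edge},
\begin{equation}\label{eq:half}
\|w^1\|_{R,\tau}\le C\bigl(\|wK\|_R+\tau^{\ell_0-1}a_1\bigr),\qquad\tau\in\{\theta,1\}.
\end{equation}
For $\tau=\theta$ the left-hand side is at least $\theta^2a_2$. So $a_2\le C\|wK\|_R+C\theta^{\ell_0}a_1$, and the same holds with $a_1$ and $a_2$ interchanged. For large $\ell_0$ this gives $a_1+a_2\le C\|wK\|_R$. Now use \eqref{eq:half} with $\tau=1$, together with its mirror image.
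\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Choose $\ell_0$ so large that Lemmas~\ref{lem:initial} and~\ref{lem:apriori} apply and that $C\theta^{\ell_0}\le1/2$ in Lemma~\ref{lem:comp}. By induction,
\[
\|e_l\|_{R_1\theta^{-l}}\le2^{-l}\|e_0\|_{R_1},\qquad\|p_{l+1}\|_{R_1\theta^{-l}}\le C2^{-l}.
\]
Since $R_1\ge1/\theta$, this gives the bound in \eqref{eq:series}. The array $w=\pi-p_0-\dots-p_L$ lies in $\ell^1_{R_1}$, and $\|wK\|_{R_1}=\|e_L\|_{R_1}\le C2^{-L}$. By Lemma~\ref{lem:apriori}, $\|w\|_{R_1}\to0$ as $L\to\infty$. The form of the terms was established in Lemmas~\ref{lem:initial} and~\ref{lem:comp}.
\end{proof}

\begin{remark}[Determining the coefficients]
The recurrences in the proof of Lemma~\ref{lem:initial} leave only a finite-dimensional space of candidates for $p_0$. For large $\ell_0$, the procedure turns each candidate into a summable solution of the equations at levels $\ge\ell_0+2$. The remaining equations and the normalization form a finite linear system for $p_0$ and the probabilities below level $\ell_0$. If $\pi$ is unique, every summable solution of \eqref{eq:balance} is a multiple of it, so this system determines $\pi$.
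\end{remark}

\begin{remark}[The step conditions alone do not suffice]\label{rem:counter}
Consider a walk with three phases. In phase 1 it makes the step $(-1,1)$, except that at $m=0$ it makes the step $(0,1)$ and changes to phase 2. Phase 2 is the mirror image. Each of these moves has probability $1/2$; otherwise the walk enters phase 3. In phase 3 it moves to $((m-1)^+,(n-1)^+)$ until it reaches the origin, where it restarts in phase 1.

This nearest-neighbor walk is admissible and visits every lattice point. Reaching level $\ell$ takes at least $\ell(\ell-1)/2$ consecutive moves of probability $1/2$, so $\Pi$ is entire. All product forms in Theorem~\ref{thm:expansion} therefore vanish, although $\pi$ does not. Thus the expansion need not sum to $\pi$ without a further assumption.
\end{remark}

\subsection{Two servers with phase-type services}\label{subsec:two}

Suppose that no step of $X^{\{i\}}$ raises the level by two. Let $U$ contain the transitions that raise it by one, and let $P^{(0)}$ contain those that preserve it. Applying (D) $b+1$ times lowers the level, so $H=(\Id-P^{(0)})^{-1}$ exists on $\ell^1$. By (F), $U$ has finite rank.

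\begin{lemma}\label{lem:criterion}
The inverse $\tilde K_i(x)^{-1}$ is bounded as $x\to\infty$ if $U=0$. It is also bounded if $U=EF$, where $E$ has finitely many columns and the finite matrix $FHE$ is invertible.
\end{lemma}

\begin{proof}
Write $\tilde K_i(x)=H_x^{-1}-xU$, where $H_x\to H$ as $x\to\infty$. This settles the case $U=0$. In the other case,
\[
\tilde K_i(x)^{-1}=H_x+H_xE\,(x^{-1}\Id-FH_xE)^{-1}FH_x .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Theorem~\ref{thm:expansion} applies by Section~\ref{subsec:SED}. In $X^{\{2\}}$ the level never increases, so $U=0$. The chain $X^{\{1\}}$ is the system in which both servers always work. In this proof, finite matrices are indexed by the arrival and service phases. Let $D$ be the matrix of phase transitions with an arrival. It is a positive multiple of $D_1\otimes\Id$.

\emph{Regularity.} Assume that $D_1$ is invertible, and let $\be_i$ denote the unit vectors. For $X^{\{1\}}$ we have $U=EF$, where $E$ selects the state $z_\ell$. The matrix $F$ describes the arrival that leads to $z_\ell+\be_1$ or $z_\ell+\be_2$, with tie-breaking probabilities $\eta$ and $1-\eta$. So $FHE$ counts the visits to $z_{\ell+1}$ after this arrival and before the level changes again.

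Let $w^0=(\ell+1)\bs,\,w^1,\dots,w^J=z_{\ell+1}$ be the states produced by successive arrivals. As $s_1$ and $s_2$ are coprime, there are no ties before $w^J$. By induction, each of these states $w$ satisfies
\begin{equation}\label{eq:balanced}
w_k/s_k<(w_i+1)/s_i,\qquad k\ne i .
\end{equation}
For $w$ one of $z_\ell+\be_1,\ z_\ell+\be_2,\ w^0,\dots,w^J$, let $\mathcal D_w$ be the set of states $q\le w$ of level $\ell+1$. We claim that an arrival can leave $\mathcal D_w$ only from $w$. For $w=z_\ell+\be_i$, all arrivals in $\mathcal D_w$ join the other queue, and the claim follows. For $w=w^j$, suppose that $q_i=w_i$ and $q_k<w_k$. Then \eqref{eq:balanced} sends the arrival to queue $k$, which proves the claim.

Let $L_w$ be the matrix of returns to $w$ within $\mathcal D_w$. Every row of $D$ is non-zero, so all row sums of $L_w$ are less than one. Put $A_w=(\Id-L_w)^{-1}$, and write $A_i,L_i$ when $w=z_\ell+\be_i$. Decomposing a path at the successive exits gives
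\[
FHE=D\,\bigl(\eta A_1+(1-\eta)A_2\bigr)\,DA_{w^0}\,DA_{w^1}\cdots DA_{w^J}.
\]
Moreover,
\[
\eta A_1+(1-\eta)A_2=A_1\bigl(\Id-\eta L_2-(1-\eta)L_1\bigr)A_2 .
\]
All factors are invertible, so the walk is regular by Lemma~\ref{lem:criterion}.

\emph{Initial parameters.} For $|x|>1$, a power of $\Id-\tilde K_2(x)$ has norm less than one, so $\Delta_2(x)\ne0$. Suppose that $\Delta_1(x)=0$ with $|x|>1$. Extend a right null vector of $\Id-M_1(x)$ outside the core by applying $GP_{oc}$, and multiply by $x^m$. This gives a harmonic function $h\neq0$ of $X^{\{1\}}$ with $|h|\le C|x|^{m+n}$ and $h(q+\bs)=xh(q)$.

Start at a level at most $\ell$ and stop at $z_\ell$. Until then $h$ is bounded. If $z_\ell$ is never reached, the level tends to $-\infty$ and $h$ tends to zero. This is because the chain cannot stay in one level forever, it moves up only through the states $z_j$, and each visit to a given $z_j$ has a fixed chance of leading to $z_\ell$. By optional stopping, $h$ is determined by the vectors $h(z_\ell)$, which are thus non-zero.

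Starting from $z_\ell$, the total queue length first increases by $s$ in the state $z_{\ell+1}$. Hence $h(z_\ell)=\Gamma^sh(z_{\ell+1})=x\Gamma^sh(z_\ell)$, and $1/x$ is an eigenvalue of $\Gamma^s$.
\end{proof}

\section{Three or more servers}\label{sec:three}

The obstruction is the following. When one queue lags far behind, it receives all arrivals and the other queues drain independently. If there are at least two other queues, their difference spreads out on the diffusive scale. The probability that they stay aligned then carries a factor that tends to zero more slowly than any exponential. Poles cannot produce such a factor.

We use the setting of Theorem~\ref{thm:three}. The \emph{free system} is the SED system on $\Int^N$ in which all servers always work. The \emph{twisted system} is the free system with arrival rate $s$ and service rates $\rho s_i$. This change of measure is that of Foley and McDonald \cite{FoleyMcDonald}. Uniformize all systems at rate $(1+\rho)s$. The probability of a path from $q$ to $q'$ in the twisted system is then $\rho^{|q|-|q'|}$ times its probability in the free system.

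Both systems project to Markov chains on
\[
\Lat=\Int^N/\Int\bs\cong\Int^{N-1}.
\]
The projections are irreducible, because the service steps generate $\Lat$ as a semigroup. They are positive recurrent by Appendix~\ref{app}. Let $\nu$ be the equilibrium distribution of the projected twisted system, and put
\[
\Psi(y)=\sum_{n\ge0}\nu(q^0+n\bv)\,y^n .
\]

\subsection{Removing the boundary}

\begin{lemma}\label{lem:residue}
If $\Phi$ is meromorphic on $\Cx^2$, then $\Psi$ is meromorphic on $\Cx$.
\end{lemma}

\begin{proof}
Let $x_0$ be the radius of convergence of $T(x)=\sum_{m\ge0}\pi(z_m)x^m$. We have $x_0>1$ by the exponential moment. We have $x_0<\infty$ because $s$ arrivals lead from $z_m$ to $z_{m+1}$. The states $z_m$ and $q^0+m\bs$ are joined in both directions by paths of bounded length, so their probabilities are comparable. By Pringsheim's theorem, $x_0$ is a singularity of $\Phi(x,0)$, and by assumption it is a pole. Hence $T(x)\to\infty$ as $x\uparrow x_0$.

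Let $c_m(j)$, $j\ge-1$, be uniformly bounded numbers with $c_m(j)\to c(j)$ as $m\to\infty$. Put $\pi(z_{-1})=0$. Since $x_0>1$ and $T$ diverges, dominated convergence gives
\begin{equation}\label{eq:Abel}
\lim_{x\uparrow x_0}\frac1{T(x)}\sum_{m\ge0}x^m\sum_{j\ge-1}\pi(z_{m+j})c_m(j)=\sum_{j\ge-1}c(j)x_0^{-j}.
\end{equation}
We apply this to the excursions between successive visits to $\mathcal Z=\{z_\ell\}$. An excursion of the free system is almost surely finite. So an excursion of the original system from a high level agrees with it with probability tending to one.

First let $c_m(j)$ be the probability that the excursion from $z_{m+j}$ ends in $z_m$. The inner sum in \eqref{eq:Abel} is then $\pi(z_m)$. Thus $1/x_0$ solves $\sum_jc(j)\alpha^j=1$. The left-hand side is strictly convex in $\log\alpha$. By recurrence of the two projected chains, $\alpha=1$ and $\alpha=\rho^s$ are solutions. Hence $x_0=\rho^{-s}$.

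Next fix $q\in\Nat^N$. Let $c_m(j)$ be the expected number of visits to $q+m\bs$ in the excursion from $z_{m+j}$, counting the first state but not the last. It is zero for $j<-1$. It is bounded in $m$ and $j$, because a fixed number of arrivals leads from $q+m\bs$ to $\mathcal Z$. The inner sum in \eqref{eq:Abel} is now $\pi(q+m\bs)$. By the change of measure and the excursion formula for $\nu$,
\[
\lim_{x\uparrow x_0}\frac1{T(x)}\sum_{m\ge0}\pi(q+m\bs)x^m=\sum_j\rho^{sj}c(j)=\rho^{|q|-|z_0|}\frac{\nu(q)}{\nu(z_0)} .
\]
Service completions give $\pi(q+\bv)\le C\pi(q)$. So for small $|y|$, by dominated convergence,
\begin{equation}\label{eq:limit}
\lim_{x\uparrow x_0}\frac{\Phi(x,y)}{\Phi(x,0)}=\frac{\Psi(\rho^{s-s_1}y)}{\Psi(0)} .
\end{equation}
The quotient on the left is meromorphic on $\Cx^2$, so it is a ratio $f/g$ of entire functions. After cancelling powers of $x-x_0$, the functions $f(x_0,\cdot)$ and $g(x_0,\cdot)$ are not both identically zero. By \eqref{eq:limit}, $f(x_0,y)=g(x_0,y)\Psi(\rho^{s-s_1}y)/\Psi(0)$ for small $|y|$. Hence $g(x_0,\cdot)\not\equiv0$, and $\Psi$ is meromorphic.
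\end{proof}

\subsection{A singularity that is not a pole}

For $u\ge1$ and $\kappa\ge0$ define
\begin{align*}
\chi(u,\kappa)&=e^{(1-u)\kappa}+\frac{\rho}{u}e^{(u-1)\kappa}+\rho\Bigl(1-\frac1u\Bigr)e^{-\kappa}-1-\rho\\
&=e^{(1-u)\kappa}+\rho e^{-\kappa}\Bigl(1+\int_0^\kappa e^{ut}\,dt\Bigr)-1-\rho .
\end{align*}
Put $u_1=s/s_1$. The function $\chi(u_1,\cdot)$ is strictly convex, vanishes at $0$ with derivative $1-u_1<0$, and tends to infinity. From now on $\kappa$ is its unique positive zero. The function $\chi(\cdot,\kappa)$ is also strictly convex, and it vanishes at $1$ and at $u_1$. Therefore
\begin{equation}\label{eq:signs}
\partial_\kappa\chi(u_1,\kappa)>0,\qquad\chi(u,\kappa)<0\quad\text{for }1<u<u_1 .
\end{equation}

\begin{lemma}\label{lem:ray}
Let $N\ge3$ and $\sigma_n=e^{\kappa(s-s_1)n}\nu(q^0+n\bv)$. Then $\sigma_n\to0$ and $\sigma_n^{1/n}\to1$.
\end{lemma}

\begin{proof}
We use the twisted system in continuous time, with generator $\mathcal A$. For a non-empty set $J$ of servers put $s_J=\sum_{i\in J}s_i$, $\bar y_J=\sum_{i\in J}q_i/s_J$ and
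\[
V_J(q)=\exp\bigl(\kappa(|q|-s\bar y_J)\bigr).
\]
These functions are well defined on $\Lat$, and $V_J=1$ when $J$ contains all servers. The proof has four steps.

(a) \emph{Moment bounds.} In a state where the arrival is sure to join $J$, direct calculation gives $\mathcal AV_J=s\chi(s/s_J,\kappa)V_J$. If the arrival may join a queue $i\notin J$, then $q_i/s_i\le q_k/s_k+1$ for all $k$. This implies $\bar y_{J\cup\{i\}}\le\bar y_J+1$, and so
\begin{equation}\label{eq:absorb}
V_J\le e^{\kappa s}V_{J\cup\{i\}} .
\end{equation}
In all states we therefore have
\[
\mathcal AV_J\le s\chi(s/s_J,\kappa)V_J+C\sum_{i\notin J}V_{J\cup\{i\}} .
\]
If $2\le|J|\le N-1$, then $s_1<s_J<s$, and the first coefficient is negative by \eqref{eq:signs}. Let $V=\sum_{2\le|J|\le N-1}a^{|J|}V_J$. For large $a$ we get $\mathcal AV\le-cV+C$ with $c>0$. For a positive recurrent chain with bounded rates, this inequality implies $\nu(V)\le C/c$, see \cite[Theorem~14.3.7]{MT}.

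Define the measure $\sigma(z)=\nu(z)V_{\{1\}}(z)$ on $\Lat$. Then $\sigma_n$ is a constant multiple of $\sigma(q^0+n\bv)$. Let $B\subset\Lat$ be the set of states in which some queue $i\ne1$ minimizes $(q_i+1)/s_i$. Because $N\ge3$, all sets $\{1,i\}$ occur in $V$. So \eqref{eq:absorb} gives
\begin{equation}\label{eq:finite}
\sigma(B)<\infty .
\end{equation}

(b) \emph{A random walk.} Outside $B$ we have $\mathcal AV_{\{1\}}=0$. There, the Doob transform by $V_{\{1\}}$ moves as a homogeneous random walk $Z$ on $\Lat$. It makes the step $\be_1$ at rate $se^{(1-u_1)\kappa}$, the step $-\be_1$ at rate $\rho s_1e^{(u_1-1)\kappa}$, and the step $-\be_i$ at rate $\rho s_ie^{-\kappa}$ for $i\ge2$. Since $s_1\be_1=-\bv$ in $\Lat$, its drift is $\delta\bv$, where
\[
\delta=\rho e^{(u_1-1)\kappa}-u_1e^{(1-u_1)\kappa}-\rho e^{-\kappa}=\frac{u_1}{u_1-1}\,\partial_\kappa\chi(u_1,\kappa)>0 .
\]
The Green function $G_Z(z,z')=\int_0^\infty\mathbb P_z(Z_t=z')\,dt$ is thus bounded.

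For fixed $z$, we claim that $G_Z(z,q^0+n\bv)\to0$. The walk is genuinely $(N-1)$-dimensional, so the local limit theorem gives $\sup_{z'}\mathbb P_z(Z_t=z')\le Ct^{-(N-1)/2}$. As $N\ge3$, the times with $|t-n/\delta|\le n^{2/3}$ contribute $O(n^{-1/3})$. The other times contribute $o(1)$ by Bernstein's inequality.

(c) \emph{Upper bound.} Decompose $\nu(z')$, for $z'\notin B$, according to the last exit from $B$. Apply the Doob transform to the path after the exit, and then drop the requirement that it avoids $B$. This gives
\[
\sigma(z')\le C\sum_{z\in B}\sigma(z)\sum_{i=1}^N\bigl(G_Z(z+\be_i,z')+G_Z(z-\be_i,z')\bigr).
\]
For large $n$ the state $q^0+n\bv$ is not in $B$. By \eqref{eq:finite}, step (b) and dominated convergence, $\sigma_n\to0$.

(d) \emph{Lower bound.} The distance from $q^0+n\bv$ to $B$ grows linearly in $n$. By the law of large numbers, there is a state $z=q^0+n_0\bv$ from which $Z$ avoids $B$ forever with probability at least $1/2$. Stationarity of $\nu$ gives, for all $t$ and $z'$,
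\[
\sigma(z')\ge\sigma(z)\,\mathbb P_z(Z_t=z',\ Z\text{ avoids }B).
\]
Take $t=n/\delta$ and fix $\gamma>0$. For large $n$, the ball of radius $\gamma n$ around $q^0+n\bv$ has $\sigma$-mass at least $\sigma(z)/3$. From any point of this ball, at most $C\gamma n$ service steps lead to its center, and $V_{\{1\}}$ changes by a bounded factor in each step. Hence $\sigma_n\ge cn^{-N}e^{-C\gamma n}$, where $C$ does not depend on $\gamma$. Since $\gamma$ is arbitrary, $\sigma_n^{1/n}\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:ray}, the series $\psi(y)=\sum_n\sigma_ny^n$ has radius of convergence one, so it has a singularity on the unit circle. Since $\sigma_n\to0$, we have $(1-r)\psi(r\zeta)\to0$ as $r\uparrow1$ for every $|\zeta|=1$. The singularity is therefore not a pole. As $\psi$ is a rescaling of $\Psi$, Lemma~\ref{lem:residue} shows that $\Phi$ is not meromorphic.

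Suppose that \eqref{eq:noseries} holds, and fix $R>1$. Only finitely many distinct values $\alpha_k,\beta_k$ have modulus at least $1/(2R)$. After multiplication by polynomials in $x$ and in $y$ that clear the corresponding poles, the series of generating functions converges uniformly on $|x|,|y|\le R$. Then $\Phi$ would be meromorphic, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For SED routing with rational speeds, the number of servers decides whether there is a product-form series. With two servers, the compensation approach gives the equilibrium distribution for all phase-type service times. With three or more, the generating function has a non-polar singularity already for identical exponential servers. Dimension itself is no obstacle, as Theorem~\ref{thm:expansion} shows. What matters is that a departure from the shortest queue widens the first gap and leaves the second unchanged, in violation of (F).

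Two limitations should be noted. The series \eqref{eq:series} is summed by compensation steps, which is how it is truncated in computations. We do not claim absolute convergence after each step has been split into scalar product forms, since the kernel may have nearly coinciding roots. For $d\ge3$, Theorem~\ref{thm:expansion} is an expansion to all exponential orders, and we do not claim that it converges. In view of Remark~\ref{rem:counter}, summing it to $\pi$ will require a further condition. Finding one that is weaker than the projection property remains open.

\appendix
\section{Stability}\label{app}

Consider $N$ servers with Markovian arrivals, phase-type services and $\rho=\lambda/\sum_i\mu_i<1$. Put $y_i=q_i/s_i$ and $y_*=\min_iy_i$. An arrival joins a queue with $y_i\le y_*+1$.

Let $Q_0=D_0+D_1$ and let $\mathbf d_0$ be the vector of row sums of $D_1$. For $i\ge1$, let $Q_i$ be the generator of the phase of a permanently busy server $i$, and let $\mathbf d_i$ be its vector of completion rates. Solve the Poisson equations $Q_0h_0=\lambda\mathbf 1-\mathbf d_0$ and $Q_ih_i=\mu_i\mathbf 1-\mathbf d_i$. Writing $k_0,\dots,k_N$ for the phases, put
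\[
W=\sum_is_iy_i^2+2y_*h_0(k_0)-2\sum_iy_ih_i(k_i).
\]
An idle server has $y_i=0$. Hence the drift of $W$ in continuous time is
\[
2\lambda y_*-2\sum_i\mu_iy_i+O(1)\le-2(1-\rho)\sum_i\mu_iy_i+O(1).
\]
For large $C$, the function $\sqrt{W+C}$ has bounded increments. By concavity, its drift is below a negative constant outside a finite set. So $\exp(\gamma\sqrt{W+C})$ satisfies a geometric drift inequality for small $\gamma>0$. An empty state with suitable phases can be reached from every state. It follows that there is a unique equilibrium distribution, and that it has an exponential moment.

For the free and twisted systems of Section~\ref{sec:three}, put $\bar y=|q|/s$ and use the function $\sum_is_i(y_i-\bar y)^2$ on $\Lat$. The service rates are proportional to $\bs$, so services contribute $O(1)$ to its drift. Arrivals contribute $-2(\bar y-y_*)$ times the arrival rate, up to $O(1)$. Since $\bar y-y_*$ tends to infinity in $\Lat$, Foster's criterion shows that both projected chains are positive recurrent.

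\end{document}
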